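\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\Z/m\Z}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{Counting balanced simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

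\begin{document}

\begin{abstract}
A simplex in an orbit of an additive cellular automaton over $\ZZ$ is balanced when all residues occur in it equally often. We consider automata with at least two nonzero weights whose extreme weights are invertible modulo $m$. For every dimension and orientation, we prove a local limit theorem for the multiplicities in a random simplex. It holds uniformly in $m$ once the size exceeds a fixed power of $m$. In this range, balanced simplices exist whenever $m$ divides the number of entries, and we obtain their asymptotic number. In particular, Molluzzo's problem has a positive answer above a size that is polynomial in the modulus: if $m$ divides $N=\binom{s+1}{2}$, there are $(1+o(1))\,m^{s+m/2}(2\pi N)^{-(m-1)/2}$ balanced Steinhaus triangles of size $s$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge2$. Write $s$ residues modulo $m$ in a row, put below each pair of neighbours their sum, and continue until one entry is left. The result is a \emph{Steinhaus triangle} of size $s$. A \emph{generalized Pascal triangle} obeys the same rule but points upwards. Such a triangle is \emph{balanced} when all residues occur equally often, as in Figure~\ref{fig}.

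\begin{figure}[h]
$$
\begin{array}{ccccccc}
3&&3&&2&&2\\
&1&&0&&4&\\
&&1&&4&&\\
&&&0&&&
\end{array}
$$
\caption{A balanced Steinhaus triangle modulo $5$}\label{fig}
\end{figure}

In this paper we count balanced triangles, and their analogues for other linear rules and in higher dimensions, as soon as the size exceeds a fixed power of the modulus.

\subsection{Known results on Steinhaus triangles and generalized Pascal triangles}

The following question was asked by Steinhaus \cite{St} for $m=2$ and by Molluzzo in general.

\begin{problem}[Molluzzo \cite{Mo}]\label{molluzzo}
If $m$ divides $\binom{s+1}{2}$, is there a balanced Steinhaus triangle of size $s$ modulo $m$?
\end{problem}

The answer is positive for $m=2$ \cite{Ha}, for $m=4$ \cite{CE}, for the powers of $3$ \cite{C08}, and for $m=5,7$. It is negative for $(m,s)=(15,5)$ and $(21,6)$. We refer to \cite{C25} for this history. For general moduli, the known constructions come from interlaced arithmetic progressions and reach particular classes of sizes.

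\begin{theorem}[Chappelon \cite{C11,C25}]
Balanced Steinhaus triangles of size $s$ exist if $m$ is odd and $s\equiv0\bmod m$ or $s\equiv-1\bmod 3m$. They exist for every $m$ if $s\equiv0\bmod 12m$.
\end{theorem}

For $m=2$, triangles of both kinds whose multiplicities differ by at most one exist in every size \cite{C17}.

\subsection{Simplices generated by additive cellular automata}

We use the setting of \cite{C15}, with $n\ge2$.

\begin{definition}[ACA and orbits]
The \emph{additive cellular automaton} (ACA) of dimension $n-1$ and radius $r$ with weights $w_l\in\ZZ$, $l\in[-r,r]^{n-1}$, is encoded by the Laurent polynomial $P=\sum_lw_lX^l$ in $X_1,\ldots,X_{n-1}$. An \emph{orbit} is an array $a:\Z^{n-1}\times\N\to\ZZ$ such that
$$
a_{(i,j+1)}=\sum_lw_l\,a_{(i+l,j)}.
$$
The last coordinate $j$ is called \emph{time}.
\end{definition}

\begin{definition}[Simplices]
Let $\varepsilon\in\{-1,1\}^n$, and let $S\subset\Z^{n-1}\times\N$ be a translate of
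$$
\{(\varepsilon_1k_1,\ldots,\varepsilon_nk_n)\mid k\in\N^n,\ k_1+\cdots+k_n\le s-1\}.
$$
A \emph{simplex} of size $s$ and orientation $\varepsilon$ is the restriction of an orbit to $S$. It has $N=\binom{s+n-1}{n}$ entries. Its \emph{multiplicity function} is $\m(x)=|\{v\in S\mid a_v=x\}|$, and it is \emph{balanced} if $\m$ is constant.
\end{definition}

\begin{definition}[Permutive ACA]
An ACA is \emph{permutive} if the set $\{l\mid w_l\ne0\}$ has at least two points and the weights at the vertices of its convex hull are invertible.
\end{definition}

For prime $m$, this only asks for two nonzero weights. The \emph{Pascal automaton} $P=1+X_1^{-1}+\cdots+X_{n-1}^{-1}$ is permutive for every $m$. When $n=2$, its simplices of orientations $-+$ and $+-$ are the Steinhaus triangles and the generalized Pascal triangles.

The main theorem of \cite{C15} finds balanced simplices in orbits of arithmetic arrays, for $n$ classes of sizes. It requires $\gcd(m,n!)=1$ and several invertibility conditions.

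\subsection{Contents}

For $v=(i,j)$, put $U_v=X^iP^j$. The coefficients of $U_v$ express $a_v$ in terms of the row at time $0$. Let $F=\sum_{v\in S}U_v$, and let $\kappa$ be the greatest common divisor of $m$ and the coefficients of $F$. The sum of the entries of any simplex is a multiple of $\kappa$. Our main result says that, apart from this constraint, the multiplicities obey the same local law as for $N$ independent uniform residues.

\begin{theorem}\label{main}
For all $n\ge2$ and $r\ge1$ there is $s_0$ with the following property. Consider a permutive ACA of dimension $n-1$ and radius $r$ over $\ZZ$, any orientation, and a size
$$
s\ge\max(s_0,m^{5000n}).
$$
For every $\mu:\ZZ\to\Z$ with sum $N$, the proportion of simplices with multiplicity function $\mu$ is
$$
\frac{m^{m/2}}{(2\pi N)^{(m-1)/2}}\left(\kappa\,\one_{\kappa\mid\sum_xx\mu(x)}\exp\Big(-\frac m{2N}\sum_x\Big(\mu(x)-\frac Nm\Big)^2\Big)+O\big(s^{-1/(5000n)}\big)\right).
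$$
The implied constant depends only on $n$ and $r$.
\end{theorem}

\begin{corollary}\label{cor1}
Under the same hypotheses, and after increasing $s_0$, balanced simplices exist if and only if $m$ divides $N$. Their proportion is then
$$
\kappa\,m^{m/2}(2\pi N)^{-(m-1)/2}\big(1+O(s^{-1/(5000n)})\big).
$$
If $m$ does not divide $N$, there are simplices whose multiplicities differ by at most one.
\end{corollary}

\begin{corollary}\label{cor2}
There is an absolute constant $s_0$ such that Problem~\ref{molluzzo} has a positive answer whenever $s\ge\max(s_0,m^{10000})$. If $m$ divides $N=\binom{s+1}2$, the number of balanced Steinhaus triangles in this range is
$$
m^{s+m/2}(2\pi N)^{-(m-1)/2}\big(1+O(s^{-1/10000})\big).
$$
For generalized Pascal triangles, the same formula holds with $m^{2s-1}$ in place of $m^s$.
\end{corollary}

The exponents are not optimized, but some power of $m$ is needed. For $m=3s$ with $s\equiv5\bmod6$, the main term in Corollary~\ref{cor2} tends to $0$, so the formula cannot hold with an exponent less than $1$. Corollary~\ref{cor1} also answers the six problems at the end of \cite{C15}.

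The closest probabilistic result that we know is the central limit theorem of Cohen and Conze \cite{CC}, which covers one-dimensional automata modulo a fixed prime. Such a theorem does not detect individual values of $\m$. Proving existence through a local limit theorem in growing dimension is the approach of Kuperberg, Lovett and Peled \cite{KLP} to designs. Bounding characteristic functions by conditioning and decoupling is familiar from subgraph counts \cite{GK,Be}. The difficulty here is that the $N$ entries depend on only $O(s^{n-1})$ random variables, and that the probability to be estimated is exponentially small in $m$.

Section~\ref{s2} collects the independence properties of an orbit. In Section~\ref{s3}, a multiplicative form of Lindeberg's method gives the Gaussian law after a slight smoothing. Section~\ref{s4} shows that the characteristic function of $\m$ is concentrated near $m$ points. In Section~\ref{s5}, Bernstein's inequality removes the smoothing. Section~\ref{s6} lists what remains open.

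\section{Preliminaries}\label{s2}

\subsection{Conventions}

We work under the hypotheses of Theorem~\ref{main} and put
$$
q=s^{1/(5000n)},\qquad\text{so that } m\le q.
$$
The positive constants $c,C$, and all implied constants, depend only on $n$ and $r$ and may change from line to line. There are finitely many orientations and possible supports of $P$, so constants depending on these are allowed. We always assume that $s$ is large.

A quantity is \emph{negligible} if it is $O(e^{-cq^2})$. It remains so after multiplication by $s^{O(m)}$. Note that $s^n/n!\le N\le s^n$. We write $|\cdot|$ for the Euclidean norm on $\R^{\ZZ}$ and for the maximum norm on lattice points, and $\|\cdot\|_k$ for the $L^k$ norm.

From now on, $a$ is the orbit of an array $(A_i)_{i\in\Z^{n-1}}$ of independent uniform residues. Its restriction to $S$ is a uniformly random simplex, and its law is unchanged by adding a fixed orbit.

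\subsection{Lines and moments}

We use Burkholder's inequality \cite{Bu}, combined with Minkowski's: for real martingale differences $d_t$ and $k\ge2$,
\begin{equation}\label{burk}
\Big\|\sum_td_t\Big\|_k\le k\Big(\sum_t\|d_t\|_k^2\Big)^{1/2}.
\end{equation}

Let $l^+\neq l^-$ be the lexicographically largest and smallest exponents of $P$. For $v=(i,j)$, put $\lambda(v)=i+jl^+$. The fibres of $\lambda$ are called \emph{lines}. Each line has one point at each time.

\begin{lemma}\label{lines}
The entry $a_v$ depends only on the $A_i$ with $i\le\lambda(v)$ in lexicographic order, and it is uniform given those with $i<\lambda(v)$. The entries on a line are independent, and so are any two entries of the orbit. If $I$ is finite and the functions $f_v:\ZZ\to\R$ have mean zero, then, for $k\ge2$,
\begin{equation}\label{mom}
\Big\|\sum_{v\in I}f_v(a_v)\Big\|_k\le k^2\Big(\sum_{v\in I}\max|f_v|^2\Big)^{1/2}.
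\end{equation}
\end{lemma}

\begin{proof}
The largest exponent of $U_v$ is $\lambda(v)$, and its coefficient is invertible. This proves the first assertion, and shows that entries on distinct lines are independent. The reverse order gives the same conclusion for entries with distinct values of $i+jl^-$, and these values are distinct along a line. The sums of $f_v(a_v)$ over successive lines are therefore martingale differences, each of which is a sum of independent centred terms. Two applications of \eqref{burk} give \eqref{mom}.
\end{proof}

In particular, every row of $a$ consists of independent uniform residues. The position of $S$ is thus irrelevant. We place it at the times $0,\ldots,s-1$, with its principal vertex (the point $k=0$) on the time axis.

\subsection{Independent blocks}

\begin{lemma}\label{indep}
There is a constant $C$ with the following properties.
\begin{enumerate}[i)]
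\item Let $J\subset\Z^{n-1}$ have diameter at most $b$, where $b\ge1$. Among the entries with $\lambda(v)\in J$, those at times at most $j$ are independent of those at times at least $j+Cb$.
\item Let $V,u\in\Z^n$ with $|u|=1$, let $L\ge0$, and let $M\ge C(L+1)$ be an integer. If each set $I_t\subset\Z^{n-1}\times\N$ lies within distance $L$ of $V+tMu$, then the restrictions of $a$ to the sets $I_t$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Fourier transform, the restrictions to sets $I_t$ are independent provided that a relation $\sum_tG_t=0$, with $G_t$ in the span of $\{U_v\mid v\in I_t\}$, forces every $G_t$ to vanish.

Fix a real linear form that is injective on $\Z^{n-1}$. The \emph{width} of a nonzero Laurent polynomial is the difference between the largest and smallest values of this form on its exponents. Let $\omega>0$ be the width of $P$. The extreme coefficients of $P$ are invertible, so $P$ is not a zero divisor, and a nonzero multiple of $P^h$ has width at least $h\omega$.

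i) At time $j'$ we have $U_v=X^{\lambda(v)}(X^{-l^+}P)^{j'}$, and $0$ is an exponent of $X^{-l^+}P$. A nonzero combination of such terms with $j'\le j$ has width at most $j\omega+O(b)$. It cannot equal a combination of terms at times at least $j+Cb$, since the latter is a multiple of $P^{j+Cb}$.

ii) Suppose first that $u_n\ne0$. The earliest nonzero $G_t$ has the form $P^jG$, where $j$ is the first time in $I_t$ and $G$ has width $O(L)$. The later ones are multiples of $P^{j+M-2L}$. So $G$ is a multiple of $P^{M-2L}$, which is impossible for large $C$. If $u_n=0$, all the sets lie at times in one interval $[j,j+2L]$ with $j\ge0$. After division by $P^j$, the $G_t$ have disjoint supports.
\end{proof}

\section{The smoothed multiplicity function}\label{s3}

Let $H\subset\R^{\ZZ}$ be the space of functions with sum zero. For $z\in H$, put
$$
\gamma_\tau(z)=(2\pi\tau)^{-(m-1)/2}e^{-|z|^2/(2\tau)},\qquad\Gamma=\gamma_{N/m}(0),\qquad\rho=Nq^{-52n-5}.
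$$
Since $\Gamma\ge s^{-O(m)}$, a negligible quantity is smaller than $\Gamma$ times any fixed negative power of $s$. Let $Z=\m-N/m\in H$. For $\xi\in\ZZ$, let
$$
\chi_\xi=\exp\Big(\frac{2\pi\ii\xi}m\sum_{v\in S}a_v\Big).
$$
This random variable is identically $1$ exactly when $\xi F=0$.

\begin{theorem}\label{smooth}
For all $z\in H$ and $\xi\in\ZZ$,
$$
\E\big[\chi_\xi\,\gamma_\rho(Z-z)\big]=\one_{\xi F=0}\;\gamma_{N/m+\rho}(z)+O(s^{-1/10}\Gamma).
$$
\end{theorem}

We reveal the initial array in small windows. The simplex depends only on the $A_i$ in a cube of side $O(s)$. Cut the rows of this cube parallel to the last axis of $\Z^{n-1}$ into intervals of at most $b=\lfloor s^{1/4}\rfloor$ points. This gives windows $J_1,\ldots,J_T$, in lexicographic order, with $T\le Cs^{n-5/4}$. Let $\cF_t$ be generated by the $A_i$ with $i\in J_1\cup\cdots\cup J_t$. Put
$$
S_t=\{v\in S\mid\lambda(v)\in J_t\},\qquad N_t=|S_t|\le bs,\qquad D_t(x)=\sum_{v\in S_t}f_x(a_v),
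$$
where $f_x=\one_{\{x\}}-1/m$. By Lemma~\ref{lines}, the sums $Z_t=D_1+\cdots+D_t$ form a martingale in $H$, with $Z_T=Z$. The theorem rests on the concentration of its conditional covariances.

\begin{lemma}\label{cov}
For all $t$, all $x,x'\in\ZZ$ and all $k\ge2$,
$$
\Big\|\E[D_t(x)D_t(x')\mid\cF_{t-1}]-N_t\Big(\frac{\one_{x=x'}}m-\frac1{m^2}\Big)\Big\|_k\le Ck^5s^{9/8}.
$$
\end{lemma}

\begin{proof}
Let $W\in\R^{J_t}$ list the sums of $f_x(a_v)$ over the lines of $S_t$, and define $W'$ in the same way from $f_{x'}$. Products of sums over distinct lines have conditional mean zero. Hence the conditional expectation in the statement is that of $\langle W,W'\rangle$. By pairwise independence, the constant subtracted from it is $\E\langle W,W'\rangle$. It suffices to bound $\|\langle W,W'\rangle-\E\langle W,W'\rangle\|_k$.

Cut $S_t$ by time into $O(s/b)$ segments of height $Cb$. By Lemma~\ref{indep}~i), the segments up to the $(p-2)$th are independent of those from the $p$th on. Write $W=\sum_pW_p$ and $W'=\sum_pW'_p$ accordingly.

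The terms $\langle W_p,W'_{p-1}+W'_p+W'_{p+1}\rangle$ are $O(b^3)$, and they are independent when $p$ runs through a class modulo $4$. By \eqref{burk}, their centred sum has norm at most $Ck(s/b)^{1/2}b^3\le Cks^{9/8}$.

What remains is the sum of the terms $\langle W_p,W''_p\rangle$, where $W''_p=\sum_{p'\le p-2}W'_{p'}$, together with the symmetric sum. For $p$ of a fixed parity, these terms are martingale differences. Condition on the segments up to the $(p-2)$th and apply \eqref{mom} to the $p$th. Then apply \eqref{mom} to each coordinate $W''_p(i)$. This gives
$$
\|\langle W_p,W''_p\rangle\|_k\le Ck^2b^{1/2}\Big(\sum_{i\in J_t}\|W_p''(i)\|_k^2\Big)^{1/2}\le Ck^4b\,s^{1/2}.
$$
By \eqref{burk}, the sum over $p$ has mean zero and norm at most $Ck^5sb^{1/2}\le Ck^5s^{9/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Apply \eqref{mom}, Lemma~\ref{cov} and Markov's inequality with $k=q^2$. Outside an event of negligible probability, the following holds for all $t$:
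\begin{equation}\label{good}
|Z_t|\le q^5\sqrt N,\qquad|D_t|\le q^5s^{5/8},
\end{equation}
and the conditional covariance matrix of $D_t$ differs entrywise by at most $q^{11}s^{9/8}$ from $N_t/m$ times the orthogonal projection onto $H$.

If $|z|>2q^5\sqrt N$, both $\E\gamma_\rho(Z-z)$ and $\gamma_{N/m+\rho}(z)$ are negligible. So assume that $|z|\le2q^5\sqrt N$, and define
$$
\tau_t=\rho+\frac{N-N_1-\cdots-N_t}m,\qquad M_t=\gamma_{\tau_t}(Z_t-z).
$$
Then $M_0=\gamma_{N/m+\rho}(z)\le\Gamma$ and $M_T=\gamma_\rho(Z-z)$.

Fix $t$, and write $y=Z_{t-1}-z$, $\tau=\tau_t\ge\rho$ and
$$
\beta=q^{52n+16}s^{5/8}N^{-1/2}\le s^{-1/3}.
$$
When \eqref{good} holds, $|y||D_t|/\tau$ and $|D_t|/\sqrt\tau$ are at most $\beta$, while $N_t/\tau$ and $N_t|y|^2/\tau^2$ are at most $\beta^2$. Expanding the Gaussian densities gives
\begin{align*}
M_t&=\gamma_\tau(y)\Big(1-\frac{\langle y,D_t\rangle}\tau-\frac{|D_t|^2}{2\tau}+\frac{\langle y,D_t\rangle^2}{2\tau^2}+O(\beta^3)\Big),\\
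M_{t-1}&=\gamma_\tau(y)\Big(1-\frac{(m-1)N_t}{2m\tau}+\frac{N_t|y|^2}{2m\tau^2}+O(\beta^3)\Big).
\end{align*}
All the explicit terms here are bounded by $s^{O(1)}$ on the whole probability space, so the exceptional event contributes negligibly to expectations.

Take the conditional expectation of the first line given $\cF_{t-1}$. The linear term vanishes. The quadratic terms agree with those of the second line up to
$$
mq^{11}s^{9/8}\Big(\frac1\tau+\frac{|y|^2}{\tau^2}\Big)\le Cq^{104n+32}s^{9/8}/N.
$$
Therefore, up to a negligible error,
$$
\E\big|\E[M_t\mid\cF_{t-1}]-M_{t-1}\big|\le C\big(\beta^3+q^{104n+32}s^{9/8}/N\big)\,\E M_{t-1}.
$$
Multiplied by $T$, the factor in front of $\E M_{t-1}$ is at most
$$
Cq^{156n+48}s^{-3/8}+Cq^{104n+32}s^{-1/8}\le s^{-1/10}.
$$
By induction, $\E M_t\le2\Gamma$ for all $t$, and hence
\begin{equation}\label{drift}
\sum_{t=1}^T\E\big|\E[M_t\mid\cF_{t-1}]-M_{t-1}\big|=O(s^{-1/10}\Gamma).
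\end{equation}
This proves the theorem when $\xi F=0$.

Otherwise, let $J_t$ be the last window containing an exponent of $\xi F$. Then $\chi_\xi$ is $\cF_t$-measurable and $\E[\chi_\xi\mid\cF_{t-1}]=0$. By \eqref{drift},
$$
\E[\chi_\xi M_T]=\E[\chi_\xi M_t]+O(s^{-1/10}\Gamma)=\E[\chi_\xi(M_t-M_{t-1})]+O(s^{-1/10}\Gamma).
$$
The two expansions above show that $\E|M_t-M_{t-1}|=O(\beta\Gamma)$, which finishes the proof.
\end{proof}

\section{The characteristic function}\label{s4}

For $\theta:\ZZ\to\R$, put
$$
\varphi(\theta)=\E\exp\Big(\ii\sum_{v\in S}\theta(a_v)\Big),\qquad\Delta_x\theta=\theta(\cdot+x)-\theta.
$$
Let $\theta_\xi(x)=2\pi\xi x/m$, which is well defined modulo $2\pi$, and let $B=q^{26n}N^{-1/2}$.

\begin{theorem}\label{decay}
The quantity $\varphi(\theta)$ is negligible, unless $\theta$ is congruent modulo $2\pi$ to $\theta_\xi+\eta$ plus a constant, for some $\xi\in\ZZ$ and some $\eta\in H$ with $|\eta|\le B$.
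\end{theorem}

The proof is based on two lemmas. The first one gains a factor from each of many perturbations of the orbit. Their supports may be large and may overlap, provided that they are suitably ordered. The second one constructs such perturbations.

\subsection{Ordered perturbations}

\begin{lemma}\label{key}
Let $R\subset S$, let $\theta_v:\ZZ\to\R$ for $v\in R$, and let $g_t,h_t$ be orbits, for $1\le t\le K$. Suppose that, for $t>t'$, no point $v\in R$ has both $g_t(v)\ne0$ and $h_{t'}(v)\ne0$. Put
$$
I_t=\{v\in R\mid g_t(v)\ne0,\ h_t(v)\ne0\},\qquad Y_t(a)=\sum_{v\in I_t}\Delta_{g_t(v)}\Delta_{h_t(v)}\theta_v(a_v).
$$
If the restrictions of $a$ to the sets $I_t$ are independent, and $\E(1-\cos Y_t)\ge\delta>0$ for all $t$, then
$$
\Big|\E\exp\Big(\ii\sum_{v\in R}\theta_v(a_v)\Big)\Big|\le\frac{34}\delta\,e^{-\delta^2K/256}.
$$
\end{lemma}

\begin{proof}
Replace $a$ by $a+\sum_t\alpha_tg_t+\sum_t\beta_th_t$, with $\alpha,\beta$ uniform in $\{0,1\}^K$. This does not change the expectation.

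Assign to each $v\in R$ an index $t(v)$ such that $g_t(v)=0$ for $t>t(v)$ and $h_t(v)=0$ for $t<t(v)$. The hypothesis makes this possible, and necessarily $t(v)=t$ on $I_t$. For fixed $a$, grouping the points by their index factors the exponential as
$$
\prod_{t=1}^K\psi_t(\alpha_1,\ldots,\alpha_t,\beta_t,\ldots,\beta_K),\qquad|\psi_t|=1.
$$
Let $\mathcal A_t$ be the operator that multiplies a function of $(\alpha_{<t},\beta_{\ge t})$ by $\psi_t$ and averages over $\beta_t$. It produces a function of $(\alpha_{\le t},\beta_{>t})$. With uniform probability measures on all these spaces, the average of the product over $\alpha,\beta$ is $\langle\mathcal A_K\cdots\mathcal A_11,1\rangle$.

The operator $\mathcal A_t$ is block diagonal, with one $2\times2$ block for each $(\alpha_{<t},\beta_{>t})$. Up to unimodular factors on its rows and columns, this block is
$$
\frac12\begin{pmatrix}1&1\\1&e^{\ii Y}\end{pmatrix},\qquad Y=Y_t\Big(a+\sum_{t'<t}\alpha_{t'}g_{t'}+\sum_{t'>t}\beta_{t'}h_{t'}\Big).
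$$
Its squared norm is $(1+|\cos(Y/2)|)/2$. Call the block \emph{good} if $1-\cos Y\ge\delta/2$. Every block has norm at most $1$, and a good block has norm at most $1-\delta/32$.

Let $G(a,\alpha,\beta)$ be the number of indices $t$ whose block is good. Multiply every good block by a complex number $z$ with $|z|=(1-\delta/32)^{-1}$. All the operators still have norm at most $1$, so the average of $z^G\prod_t\psi_t$ over $\alpha,\beta$ has modulus at most $1$. This average is a polynomial in $z$. By Cauchy's estimate for its coefficients, the terms with $G=j$ contribute at most $(1-\delta/32)^j$ to the original average.

Finally, fix $\alpha,\beta$ and let $a$ be random. The $K$ blocks are good independently, each with probability at least $\delta/4$. Chernoff's bound shows that $G<\delta K/8$ has probability at most $e^{-\delta K/32}$. Adding $\sum_{j\ge\delta K/8}(1-\delta/32)^j$ gives the result.
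\end{proof}

\subsection{Orbits supported in cones}

Write $\Pi=X_n-P=\sum_y\pi_yX^y$, and let $\cN\subset\R^n$ be the convex hull of its exponents. The coefficients at the vertices of $\cN$ are invertible. Monomials act on arrays indexed by $\Z^n$ by $(X^yg)(v)=g(v+y)$. An array annihilated by $\Pi$ restricts to an orbit.

\begin{lemma}\label{cone}
Let $\ell$ and $\nu$ be linear forms on $\R^n$, with $\ell$ injective on $\Z^n$. Suppose that the vertex $y_0$ of $\cN$ that maximizes $\ell$ does not maximize $\nu$. There are $c,C>0$, depending only on $\ell,\nu$ and the support of $P$, such that the following holds. For every integer $L\ge0$ and every $v_0\in\Z^n$ with $|v_0|\le L$ and $\nu(v_0)\le0$, some array $g$ satisfies $\Pi g=0$, $g(v_0)=1$, and
$$
\ell(v)\ge c|v|-CL\qquad\text{whenever }\nu(v)\le0\text{ and }g(v)\ne0.
$$
\end{lemma}

\begin{proof}
Let $\delta_v$ denote the indicator of a point $v$. For a vertex $y$ of $\cN$, the usual geometric series
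$$
E_y=\sum_{h\ge0}\big(1-\pi_y^{-1}X^{-y}\Pi\big)^h\delta_0
$$
is a finite sum at each point. It is supported in the cone generated by $y-\cN$, and satisfies $E_y(0)=1$ and $\Pi E_y=\pi_y\delta_{-y}$. Take a vertex $y_1$ that maximizes $\nu$, and put
$$
g_0=E_{y_0}-\pi_{y_0}\pi_{y_1}^{-1}X^{y_0-y_1}E_{y_1}.
$$
Then $\Pi g_0=0$. The second term is supported where $\nu\ge\nu(y_1-y_0)>0$. So $g_0=E_{y_0}$ on $\{\nu\le0\}$, and $\ell(v)\ge c|v|$ on the support of $E_{y_0}$. This settles the case $L=0$.

Let $L\ge1$. Since $y_0$ does not maximize $\nu$, there is an edge $[y_0,y_0-hd]$ of $\cN$ with $h\ge1$, $d$ primitive and $\nu(d)<0$. The vector $d$ spans an extreme ray of the cone supporting $E_{y_0}$. Hence
$$
\sum_{i\ge0}g_0(id)\,z^i=\pi_{y_0}\Big(\sum_{i=0}^h\pi_{y_0-id}\,z^i\Big)^{-1}.
$$
The values $g_0(id)$ thus satisfy a linear recurrence of order $h$. It can be run backwards, because $\pi_{y_0-hd}$ is invertible. Consequently $g_0(0)=1$ is a linear combination of any $h$ consecutive values.

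Choose $0\le i_0=O(L)$ with $\nu(i_0d)\le\nu(v_0)$. Some combination $g$ of the translates $g_0(\cdot-v_0+id)$, for $i_0\le i<i_0+h$, has $g(v_0)=1$. If $\nu(v)\le0$, then $\nu(v-v_0+id)\le0$ for these $i$. As $|v_0-id|=O(L)$, the support condition follows.
\end{proof}

\subsection{Test sums}

We call the pair $(P,\varepsilon)$ \emph{exceptional} if $n=2$, $\varepsilon_2=1$ and $P=w_0+w_{\varepsilon_1}X^{\varepsilon_1}$. This is the case of Steinhaus triangles. After a reflection, we then have
$$
P=w_0+w_1X,\qquad S=\{(i,j)\in\N^2\mid i+j\le s-1\}.
$$
Let $D=3$ for exceptional pairs, and $D=2$ otherwise.

The exceptional case needs two more tools. First, put $\zeta=-w_0/w_1$. If $f$ is a combination of the functions $i\mapsto\binom ip$, the orbit with initial row $\zeta^if(i)$ is
\begin{equation}\label{layer}
k(i,j)=(-w_0)^j\zeta^i(\Delta_1^jf)(i).
\end{equation}
For $f(i)=\binom ip$, this orbit is invertible at every point at time $p$ and vanishes afterwards.

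Second, for any orbits $k_1,\ldots,k_K$, we have
\begin{equation}\label{cs}
|\varphi(\theta)|^2\le2^{-K}+\max_k\Big|\E\exp\Big(\ii\sum_{v\in S}\Delta_{k(v)}\theta(a_v)\Big)\Big|,
\end{equation}
where $k$ ranges over the orbits $k_p+\sum_{p'<p}c_{p'}k_{p'}$ with $c_{p'}\in\{-1,0,1\}$. To see this, replace $a$ by $a+\sum_p\alpha_pk_p$, with $\alpha$ uniform in $\{0,1\}^K$, and apply the Cauchy--Schwarz inequality in $a$. The two resulting copies of $\alpha$ coincide with probability $2^{-K}$. Otherwise, we exchange them if necessary to make the last nonzero coefficient of their difference equal to $1$.

\begin{definition}[Test sums]
A \emph{test sum of scale $L$} for $\theta$ is a sum $Y=\sum_{v\in I}f_v(a_v)$ with the following properties, for suitable constants $c,C$:
\begin{enumerate}[i)]
\item $|I|\le C(L+1)^n$, and $|I|=1$ if $L=0$;
\item each $f_v$ is a $D$-fold difference $\Delta_{x_1}\cdots\Delta_{x_D}\theta$;
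\item $f_v=\Delta_1^D\theta$ for at least $c(L+1)^n/m^3$ points $v$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{test}
Let $L\ge0$ be an integer with $L+1\le sq^{-52}$. If $\E(1-\cos Y)\ge q^{-22}$ for every test sum $Y$ of scale $L$, then $\varphi(\theta)$ is negligible.
\end{proposition}

\begin{proof}
We begin with a construction common to all cases. Suppose that we are given linear forms $\ell,\nu^+,\nu^-$, with $\ell$ injective on $\Z^n$, and points $V,u\in\Z^n$, with $|u|=1$, such that
\begin{equation}\label{geom}
\nu^\pm(u)=0<\ell(u),\qquad\text{the vertex of $\cN$ maximizing $\pm\ell$ does not maximize $\nu^\pm$}.
\end{equation}
Let $M=C'(L+1)$, with $C'$ a large integer constant, and let $K=\lfloor s/(4M)\rfloor\ge cq^{52}$. Put $V_t=V+tMu$ for $1\le t\le K$, and
$$
R=\{v\in S\mid\nu^+(v-V)\le0,\ \nu^-(v-V)\le0\}.
$$
With the constants of Lemma~\ref{cone}, let $\mathcal G_t^\pm$ be the group of orbits $g$ such that
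$$
\pm\ell(v-V_t)\ge c|v-V_t|-CL\qquad\text{at every }v\in R\text{ with }g(v)\ne0.
$$
A random element of such a group means one whose restriction to $S$ is uniform among the possible restrictions. By Lemma~\ref{cone}, its value is uniform at each point of $R$ within distance $L$ of $V_t$.

Take any $g_t\in\mathcal G_t^+$ and $h_t\in\mathcal G_t^-$. If $g_t(v)\neq0$ and $h_{t'}(v)\ne0$ at some $v\in R$, adding the two inequalities gives
$$
(t'-t)M\ell(u)\ge c|v-V_t|+c|v-V_{t'}|-2CL.
$$
For large $C'$, this is impossible when $t>t'$. For $t=t'$, it shows that the set $I_t$ of Lemma~\ref{key} lies within distance $O(L)$ of $V_t$. In particular, $I_t\subset\{V_t\}$ if $L=0$. By Lemma~\ref{indep}~ii), the restrictions of $a$ to these sets are independent. So the ordering and independence hypotheses of Lemma~\ref{key} hold, also for any subset of the indices.

\setcounter{case}{0}
\begin{case}
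The pair is not exceptional.

We first find data satisfying \eqref{geom}, in which $\nu^\pm$ are outer normals of two facets of $S$, possibly equal, that share an edge. The outer normals of a simplex positively span the dual space, so no vertex of $\cN$ maximizes all of them. If $n\ge3$, we may thus take any $\ell$ injective on $\Z^n$ and choose $\nu^+$ and $\nu^-$ separately, since any two facets share an edge.

If $n=2$, then $\cN$ is a triangle of height $1$. If each of the three outer normals of $S$ were maximized on a side of $\cN$, the two triangles would be positively homothetic, and the pair would be exceptional. So some normal $\nu^+=\nu^-$ is maximized at a single vertex. Choose $\ell$ with its maximum and minimum at the other two vertices.

Let $V$ be the endpoint of the common edge where $\ell$ is smaller, and let $u$ be the primitive direction of this edge from $V$. Then $R=S$. Let $Q_t\subset S$ be the translate by $tMu$ of the corner of $S$ of size $L+1$ at $V$. It has at least $(L+1)^n/n!$ points, all within distance $L$ of $V_t$.

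Choose the $g_t$ and $h_t$ independently at random. Each $v\in Q_t$ has $g_t(v)=h_t(v)=1$ with probability $m^{-2}\ge m^{-3}$. For some choice, at least $K/(2m^3)$ indices $t$ therefore have at least $|Q_t|/(2m^3)$ such points. For these indices, and with $\theta_v=\theta$, the sum $Y_t$ is a test sum. There are at least $cq^{49}$ of them, so Lemma~\ref{key} with $\delta=q^{-22}$ shows that $\varphi(\theta)$ is negligible.
\end{case}

\begin{case}
The pair is exceptional.

Here $\cN$ has vertices $0,e_1,e_2$. Take $\nu^\pm$ to be the time coordinate, $u=e_1$, and $\ell(e_1)>\ell(e_2)>0$. Then \eqref{geom} holds. For each $1\le p\le K$, use the construction with $V=(0,j_p)$, where $j_p=p(L+1)$. Now $R$ is the part of $S$ at times at most $j_p$. Let
$$
Q_t=[tM,tM+L]\times[j_p-L,j_p]\subset R.
$$

Choose $g_t,h_t$ at random as before, and independently a random orbit $k_p$ among those that vanish after time $j_p$. By \eqref{layer}, the value of $k_p$ is uniform at each point of $R$. For some choice, at least $K/(2m^3)$ indices $t$ have at least $|Q_t|/(2m^3)$ points of $Q_t$ where $g_t=h_t=k_p=1$. Fix such a choice for each $p$.

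Apply \eqref{cs} to $k_1,\ldots,k_K$. An orbit $k=k_p+\sum_{p'<p}c_{p'}k_{p'}$ vanishes on $S\setminus R$, and it equals $k_p$ on the sets $Q_t$. With $\theta_v=\Delta_{k(v)}\theta$, the selected $Y_t$ are again test sums. By Lemma~\ref{key}, the right-hand side of \eqref{cs} is negligible.\qedhere
\end{case}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Suppose first that some value of $\Delta_1^D\theta$ is at distance at least $q^{-10}$ from $2\pi\Z$. A test sum of scale $0$ is $\Delta_1^D\theta(a_v)$, with $a_v$ uniform. Hence $\E(1-\cos Y)\ge cq^{-20}/m\ge q^{-22}$, and Proposition~\ref{test} applies.

Otherwise, $\Delta_1^D\theta$ is congruent modulo $2\pi$ to a function with values in $[-q^{-10},q^{-10}]$. The sum of this function is a multiple of $2\pi$, so it is zero. The operator $\Delta_1$ is invertible on $H$, and its inverse has norm at most $m$. We can therefore write
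$$
\theta=\theta'+\eta,\qquad\Delta_1^D\theta'\equiv0\pmod{2\pi},\qquad\eta\in H,\quad|\eta|\le m^{7/2}q^{-10}\le q^{-6}.
$$
Each operator $\Delta_x$ is a multiple of $\Delta_1$ in the integral group ring. So all $D$-fold differences of $\theta'$ vanish modulo $2\pi$.

\setcounter{case}{0}
\begin{case}
$|\eta|>B$.

Let $L$ be the largest integer such that $\sigma^2=(L+1)^n|\eta|^2\le q^{-11}$. Then $L\ge0$ and $\sigma^2\ge2^{-n}q^{-11}$. Also $(L+1)^n\le B^{-2}\le(sq^{-52})^n$.

A test sum for $\theta$ is congruent modulo $2\pi$ to the corresponding test sum $Y$ for $\eta$, whose terms are centred. Since $\E(\Delta_1^D\eta(a_v))^2\ge m^{-7}|\eta|^2$, pairwise independence gives $\E Y^2\ge cq^{-10}\sigma^2$. By \eqref{mom}, $\E Y^4\le C\sigma^4$. Therefore
$$
\E(1-\cos Y)\ge\tfrac12\E Y^2-\tfrac1{24}\E Y^4\ge\sigma^2(cq^{-10}-Cq^{-11})\ge q^{-22},
$$
and Proposition~\ref{test} applies.
\end{case}

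\begin{case}
$|\eta|\le B$.

If $\Delta_1^2\theta'\equiv0$, then $\theta'$ is congruent to some $\theta_\xi$ plus a constant, which is the situation excluded in the theorem. So the pair is exceptional, and $\Delta_1^2\theta'$ is a nonzero constant modulo $2\pi$. Summing over $\ZZ$ shows that this constant is $2\pi\xi/m$, with $\xi\ne0$. For each $x$, it follows that $\Delta_x\theta'(x')\equiv2\pi\xi xx'/m$ up to a term independent of $x'$.

Apply \eqref{cs} with $K=\lceil q^2\rceil$, where $k_p$ is the orbit with initial row $\zeta^i\binom ip$. The orbits $k$ that occur are given by \eqref{layer}, with $f$ equal to $\binom{\cdot}{p}$ plus a combination of lower binomials. We must bound $|\E[\chi e^{\ii\Psi}]|$, where
$$
\chi=\exp\Big(\frac{2\pi\ii\xi}m\sum_{v\in S}k(v)a_v\Big),\qquad\Psi=\sum_{v\in S}\Delta_{k(v)}\eta(a_v).
$$
Only times at most $K$ contribute. For $K\le i\le s-1-K$, the coefficient of $A_i$ in $\sum_vk(v)a_v$ is $\zeta^i\tilde f(i)$, where
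$$
\tilde f(i)=\sum_{j=0}^p(-w_0)^j\sum_{h=0}^j\binom jhw_0^{j-h}w_1^h\zeta^{-h}(\Delta_1^jf)(i-h).
$$
The term $j=0$ is $f$, and $\Delta_1^p$ annihilates the others. Thus $\Delta_1^p\tilde f=1$, and $\xi\tilde f$ cannot vanish at $p+1$ consecutive integers. Consequently the character $\chi$ involves at least $s/(4K)$ of the variables $A_i$.

On the other hand, $\Psi^h$ is a sum of functions of at most $h(K+1)$ of these variables. So $\E[\chi\Psi^h]=0$ for $h<h_0=\lfloor\sqrt s\rfloor$. Moreover, $|\Psi|\le2(K+1)sB\le q^{55}$. Taylor's formula gives
$$
|\E[\chi e^{\ii\Psi}]|\le q^{55h_0}/h_0!,
$$
which is negligible, as is $2^{-K}$.\qedhere
\end{case}
\end{proof}

\section{Balanced simplices}\label{s5}

\subsection{For any permutive ACA}

We need Bernstein's inequality \cite[Theorem~11.1.2]{Bo}: an entire function of exponential type at most $B$ that is bounded on $\R$ satisfies $\sup_\R|f'|\le B\sup_\R|f|$.

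\begin{proof}[Proof of Theorem~\ref{main}]
Put $z=\mu-N/m$. The vector $\m-\mu=Z-z$ lies in the lattice $\Lambda=\Z^{\ZZ}\cap H$, which has covolume $\sqrt m$. Its dual $\Lambda^*$ is the projection of $\Z^{\ZZ}$ onto $H$. Fourier inversion gives
$$
\Pr(\m=\mu)=\frac{\sqrt m}{(2\pi)^{m-1}}\int_{H/2\pi\Lambda^*}\E\,e^{\ii\langle\theta,\m-\mu\rangle}\,d\theta.
$$
The functions $\theta_\xi$ define $m$ distinct points of this torus. All their lifts lie in $(2\pi/m)\Lambda^*$, so distinct lifts are at distance at least $4/m$. By Theorem~\ref{decay}, only the balls of radius $B$ around these points matter. Up to a negligible error,
\begin{equation}\label{inv}
\Pr(\m=\mu)=\sqrt m\sum_{\xi}e^{-2\pi\ii\xi\sum_xx\mu(x)/m}\,G_\xi(z),
\end{equation}
where $G_\xi$ is defined on all of $H$ by
$$
G_\xi(z)=(2\pi)^{-(m-1)}\int_{|\eta|\le B}\E\big[\chi_\xi e^{\ii\langle\eta,Z-z\rangle}\big]\,d\eta.
$$

Convolution with $\gamma_\rho$ inserts the factor $e^{-\rho|\eta|^2/2}$ in this integral. The integral can then be extended to $H$ with negligible error: use Theorem~\ref{decay} for $B<|\eta|\le1/m$, and the Gaussian factor for $|\eta|>1/m$. The extended integral is $\E[\chi_\xi\gamma_\rho(Z-z)]$. By Theorem~\ref{smooth}, uniformly on $H$,
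\begin{equation}\label{conv}
G_\xi*\gamma_\rho=\one_{\xi F=0}\;\gamma_{N/m+\rho}+O(s^{-1/10}\Gamma).
\end{equation}

The function $G_\xi$ is bounded, and its restriction to any line has exponential type at most $B$. By Bernstein's inequality, it is Lipschitz with constant $B\sup|G_\xi|$. Hence
$$
\sup|G_\xi-G_\xi*\gamma_\rho|\le B\sqrt{m\rho}\,\sup|G_\xi|\le q^{-2}\sup|G_\xi|.
$$
Together with \eqref{conv}, this first shows that $\sup|G_\xi|=O(\Gamma)$, and then that
$$
G_\xi=\one_{\xi F=0}\;\gamma_{N/m}+O(q^{-2}\Gamma).
$$
Here we replaced $\gamma_{N/m+\rho}$ by $\gamma_{N/m}$ at a cost of $O(m^2\rho\Gamma/N)$, using $|\partial_\tau\gamma_\tau|\le(m/\tau)\gamma_\tau(0)$.

We have $\xi F=0$ exactly when $\xi$ is a multiple of $m/\kappa$. The corresponding phases in \eqref{inv} add up to $\kappa$ if $\kappa$ divides $\sum_xx\mu(x)$, and to $0$ otherwise. The $m$ error terms add up to $O(\sqrt m\,\Gamma/q)$. Since $\sqrt m\,\Gamma=m^{m/2}(2\pi N)^{-(m-1)/2}$, the theorem follows.
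\end{proof}

It remains to check that the congruence in Theorem~\ref{main} does not exclude balanced simplices.

\begin{lemma}\label{kappa}
We have $\kappa=1$ unless $\varepsilon_n=1$ and the exponents of $P$ are $0,\varepsilon_1e_1,\ldots,\varepsilon_{n-1}e_{n-1}$. If $\kappa$ is even, then $s+2$ is a power of $2$.
\end{lemma}

\begin{proof}
Let $p$ be a prime factor of $\kappa$. Since $F\equiv0\bmod p$, the polynomial $\Pi$ divides $\sum_{v\in S}X^v$ modulo $p$. Over a field, the Newton polytope of a product is the Minkowski sum of those of its factors. The vertex coefficients of $\Pi$ are invertible, so $\cN$ is a Minkowski summand of the convex hull of $S$. Every summand of a simplex is homothetic to it \cite[\S15.1]{Gr}. As $\cN$ has height $1$ and its only highest point is $e_n$, the first assertion follows.

If $p=2$, we may assume after reflections that $P\equiv1+X_1+\cdots+X_{n-1}$. Setting $X_1=X$ and the other variables equal to $0$ turns $F$ into
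\begin{equation}\label{sum}
\sum_{i+j\le s-1}X^i(1+X)^j=\sum_{h=0}^{s-1}\left(\binom{s+1}{h+1}-1\right)X^h.
\end{equation}
This vanishes modulo $2$ only if row $s+1$ of Pascal's triangle is entirely odd, that is, only if $s+2$ is a power of $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The divisibility condition is clearly necessary. Suppose that it holds, and let $\mu=N/m$. Then $\sum_xx\mu(x)\equiv0\bmod m$, except when $m$ is even and $N/m$ is odd. In that case the sum is congruent to $m/2$, and it suffices to show that $\kappa$ is odd.

If $\kappa$ is even, then $s+2$ is a power of $2$ by Lemma~\ref{kappa}. For $n=2$, this makes $N$ odd, which is impossible. For $n\ge3$, the number $s+2$ divides $n!N$. Then $N$ is divisible by a power of $2$ that is at least $(s+2)/n!>m$, so $N/m$ is even, again a contradiction. Theorem~\ref{main} now gives the stated proportion.

Suppose that $m$ does not divide $N$. For $0<h<m$, the sums of the $h$-element subsets of $\{0,\ldots,m-1\}$ cover $h(m-h)+1\ge m$ consecutive integers. Hence some $\mu$ with values in $\{\lfloor N/m\rfloor,\lceil N/m\rceil\}$ and sum $N$ satisfies $\sum_xx\mu(x)\equiv0\bmod m$. Theorem~\ref{main} shows that it occurs.
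\end{proof}

\subsection{For the Pascal cellular automaton}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Apply Corollary~\ref{cor1} with $n=2$ and $r=1$. There are $m^s$ Steinhaus triangles, one for each first row. For these, $F$ is the polynomial \eqref{sum}, up to reflection. Its coefficient of $X$ is $N-1$, which is invertible when $m$ divides $N$. So $\kappa=1$. There are $m^{2s-1}$ generalized Pascal triangles, one for each choice of the two upper sides, and $\kappa=1$ by Lemma~\ref{kappa}.
\end{proof}

\section{Open problems}\label{s6}

Our results say nothing about sizes below the polynomial threshold. For Steinhaus triangles, the main term of Corollary~\ref{cor2} becomes large when $s$ passes roughly $m/2$. This suggests the following question. A positive answer would settle Problem~\ref{molluzzo} for all prime powers.

\begin{problem}
If $s\ge m-1$ and $m$ divides $\binom{s+1}2$, is there a balanced Steinhaus triangle of size $s$ modulo $m$?
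\end{problem}

Two nonzero weights are needed in Theorem~\ref{main}: the identity automaton has constant columns, and its multiplicities fluctuate on a larger scale. For composite $m$, the invertibility assumption may be stronger than necessary.

\begin{problem}
Does Theorem~\ref{main} hold for every ACA that has at least two nonzero weights modulo each prime factor of $m$?
\end{problem}

\end{document}
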